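\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=3.3cm,right=3.3cm,bottom=2.3cm,top=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\tP}{\widetilde{\PP}}
\newcommand{\tS}{\widetilde S}

\title[Cohomological and Chow decompositions of the diagonal]{A simple example separating cohomological and Chow decompositions of the diagonal}
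\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Ottem's theorem that the desingularization of a 10-nodal quartic double solid can have a cohomological decomposition of the diagonal without having a Chow decomposition. We use a new example, for which every verification is done by hand.
\end{abstract}
\maketitle

\section{Introduction}

Consider an $n$-dimensional smooth projective variety $X$ over an algebraically closed field $k$, and a point $p\in X(k)$. A \emph{Chow decomposition of the diagonal} is an identity
\begin{equation}\label{eq:dec}
 [\Delta_X]=[X\times p]+[\Gamma]
\end{equation}
in $\CH^n(X\times X)$ in which the support of $\Gamma$ does not dominate the first factor. One exists exactly when $X$ is \emph{universally $\CH_0$-trivial}, that is, when $\deg\colon\CH_0(X_K)\to\ZZ$ is bijective for all fields $K\supset k$ \cite[Proposition~1.4]{CTP}. Over $\CC$ one can ask for less, namely that \eqref{eq:dec} hold in $H^{2n}(X\times X,\ZZ)$. This is called a \emph{cohomological decomposition}.

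Stably rational varieties have decompositions of both kinds, and this is the starting point of the specialization method of Voisin \cite{Voi}, Colliot-Th\'el\`ene--Pirutka \cite{CTP} and Totaro \cite{Tot}. Whether the two kinds really differ was a question of Voisin \cite[Question~3.27]{VoiSurvey}. Ottem \cite[Theorem~1.1]{Ott} recently proved that they do, for the desingularization of a certain quartic double solid with 10 nodes. We reprove his theorem in the following form.

\begin{theorem}\label{thm:main}
Let $\lambda$ be the positive real number with $27\lambda^4=4$, and put
\begin{equation}\label{eq:F}
 F=x_0^3x_1+x_1^3x_2+x_2^3x_3+x_3^3x_0+6\lambda\,x_0x_1x_2x_3+\lambda^3x_0^2x_2^2 .
\end{equation}
The quartic double solid $w^2=F$ has exactly 10 singular points, all of them nodes. Its blow-up at these points has a cohomological decomposition of the diagonal, and has no Chow decomposition.
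\end{theorem}

The overall plan is Ottem's: one shows that the desingularization $X$ has $H^3(X,\ZZ)=0$, and one excludes a Chow decomposition by reduction modulo $2$, following Koll\'ar \cite{Kol} and Totaro \cite{Tot}. The simplification lies in the example and in the cohomological half. In \cite{Ott}, that half rests on Clemens's defect formula \cite{Cl}, on a standard conic bundle model of $X$ and the formula for its Brauer group, and on Voisin's integral Hodge theorem for uniruled threefolds \cite{VoiHodge}. One then has to find the singular locus of the quartic, to check that it lies on no quadric, and to check that a discriminant sextic is irreducible and has exactly nine nodes, with conics of rank $2$ above them. These calculations are stated there with the support of a \texttt{Macaulay2} file.

Of all this, only the determination of the singular locus remains here, and it comes down to the factorization of $r^3-3r\pm2$. The rest is replaced by two features that can be read off from \eqref{eq:F}: the quartic contains the line $x_0=x_2=0$, and it has a diagonal symmetry of order $5$. Together they exclude even sets of nodes, and elementary topology then gives the cohomology of $X$. The same line completes a basis of $H^4(X,\ZZ)$ made of curves, so no case of the integral Hodge conjecture for $X$ has to be quoted.

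For the Chow half we use the same general results of \cite{CTP,Tot} as Ottem does. Modulo $2$, only the first four terms of $F$ survive. The critical points of this form are more degenerate than those in \cite{Kol,CTPcyc,Oka}, but the usual blow-up computation can simply be repeated, and we write it out.

\section{Quartic double solids with 10 nodes}

Throughout this section, $S=\{F=0\}\subset\PP^3_\CC$ is a quartic surface whose singular locus consists of 10 nodes; the particular form \eqref{eq:F} enters only in \S\ref{subsec:explicit}. Let $\tP$ be the blow-up of $\PP^3$ at the nodes, with hyperplane class $H$ and exceptional planes $E_1,\dots,E_{10}$. The strict transform $\tS\subset\tP$ is a K3 surface, and the conics $R_i=E_i\cap\tS$ are disjoint $(-2)$-curves on it. The blow-up of the double solid $w^2=F$ at its 10 nodes is the double cover
$$
 \pi\colon X\to\tP
$$
branched along $\tS$. We begin with a criterion for a cohomological decomposition.

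\begin{proposition}\label{prop:coh}
Suppose that $S$ contains a line $L$ passing through no node, and that $S$ is preserved by a projective transformation $\sigma$ of order $5$ fixing no node. Then $H^3(X,\ZZ)=0$, and $X$ has a cohomological decomposition of the diagonal.
\end{proposition}

\begin{proof}
\emph{Step 1: the restriction $H^2(\tP,\FF_2)\to H^2(\tS,\FF_2)$ is injective.}
Let $aH+\sum_{i\in I}E_i$ be in the kernel. Its degree on $L$ is $a$, so $a=0$. Thus $\sum_{i\in I}R_i=2D$ for an integral class $D$, which is of type $(1,1)$ and hence a divisor class. As $D^2=-|I|/2$ is even, $|I|$ is $0$, $4$ or $8$.

If $|I|=4$, then $D^2=-2$, so $D$ or $-D$ is effective by Riemann--Roch. Since $D\cdot H=0$, it follows that $D$ is an integral combination of the $R_j$. Then every $D\cdot R_i$ is even, whereas $D\cdot R_i=-1$ for $i\in I$. So $|I|$ is $0$ or $8$ for every element of the kernel.

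If $|I|=8$, the symmetric difference of $I$ and $\sigma(I)$ has at most $4$ elements. It also gives an element of the kernel, so it is empty. Then $I$ is a union of $\sigma$-orbits of length $5$, which is absurd. Hence $I=\emptyset$.

\smallskip
\emph{Step 2: cohomology modulo $2$.}
Let $j$ be the inclusion of $\tP\setminus\tS$ in $\tP$. Summing over the two sheets of $\pi$ gives an exact sequence of sheaves $0\to\FF_2\to\pi_*\FF_2\to j_!\FF_2\to0$, and so an exact sequence
$$
 H^2(\tP,\FF_2)\longrightarrow H^2(X,\FF_2)\longrightarrow H^2(\tP,\tS;\FF_2).
$$
The last group vanishes, by Step 1 and because $H^1(\tS,\FF_2)=0$. Thus $H^2(X,\FF_2)$ has dimension at most $11$, and by Poincar\'e duality $H^{\mathrm{even}}(X,\FF_2)$ has dimension at most $24$. On the other hand,
$$
 \chi(X)=2\chi(\tP)-\chi(\tS)=2\cdot24-24=24 .
$$
So both bounds are attained and $H^{\mathrm{odd}}(X,\FF_2)=0$. By universal coefficients, $H^*(X,\ZZ)$ has no $2$-torsion, the odd Betti numbers vanish, and $b_2=b_4=11$.

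\smallskip
\emph{Step 3: there is no odd torsion.}
We recall why $X$ is unirational of degree $2$. In affine coordinates in which projection from a node is $(x,y,z)\mapsto(x,y)$, the double solid is $w^2=az^2+bz+c$, with $a,b,c\in\CC[x,y]$ and $a$ an irreducible quadratic polynomial. This is a smooth conic over $\CC(x,y)$, and it acquires a point over $\CC(x,y,\sqrt a)$, the function field of a quadric surface. Hence $\CC(X)(\sqrt a)$ is purely transcendental over $\CC$.

We obtain a morphism $g\colon V\to X$ of degree $2$, where $V$ is an iterated blow-up of $\PP^3$ in points and smooth curves. As $H^*(V,\ZZ)$ is torsion free, every torsion class $\xi$ on $X$ satisfies $2\xi=g_*g^*\xi=0$. By Step 2, $H^*(X,\ZZ)$ is therefore torsion free and concentrated in even degrees.

\smallskip
\emph{Step 4: the diagonal.}
Put $D_0=\pi^*H$, and let $C_0$ be the copy of $L$ in the ramification divisor of $\pi$. For $1\le i\le10$, let $D_i=\pi^*E_i$ be the $i$th exceptional quadric, and let $C_i$ be minus a line on it. Then $D_i\cdot C_j=\delta_{ij}$ for $0\le i,j\le10$. Since $H^2(X,\ZZ)$ and $H^4(X,\ZZ)$ are free of rank $11$, the $D_i$ and the $C_i$ are dual bases. The K\"unneth decomposition of the diagonal is therefore
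\begin{equation}\label{eq:Kunneth}
 [\Delta_X]=[X\times p]+[p\times X]+\sum_{i=0}^{10}\bigl([D_i\times C_i]+[C_i\times D_i]\bigr),
\end{equation}
and this has the form \eqref{eq:dec}.
\end{proof}

\begin{remark}
The kernel in Step 1 is the code of \emph{even sets of nodes} of $S$ (see Beauville \cite{Bea}), and the restriction $|I|\in\{0,8\}$ is a case of a lemma of Nikulin \cite{Nik}. The exact sequence in Step 2 is the one by which Endra\ss{} \cite[\S1]{End} relates this code to the defect and the $2$-torsion of a double solid. Step 3 is classical, in the manner of Artin--Mumford \cite{AM}, and the use of the K\"unneth formula in Step 4 is as in \cite[Proposition~2.1]{Ott}.
\end{remark}

We turn to Chow decompositions. A proper morphism is called \emph{universally $\CH_0$-trivial} if it induces an isomorphism on $\CH_0$ after every extension of the ground field. We quote three general results.
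\begin{enumerate}[(A)]
\item A smooth projective variety with a nonzero global $i$-form for some $i>0$ is not universally $\CH_0$-trivial, in any characteristic \cite[Lemma~2.2]{Tot}.
\item A proper morphism of varieties is universally $\CH_0$-trivial if its fibers over all scheme-theoretic points are so \cite[Proposition~1.8]{CTP}.
\item Consider a flat proper scheme with geometrically integral fibers over a discrete valuation ring with fraction field $K$ and algebraically closed residue field. Suppose that the generic fiber has a resolution which is universally $\CH_0$-trivial over $\overline K$, and that the special fiber $Y$ has a resolution $Z\to Y$ which is a universally $\CH_0$-trivial morphism. Then $Z$ is universally $\CH_0$-trivial (\cite{CTP}, as stated in \cite[Theorem~2.3]{Tot}).
\end{enumerate}
Here a resolution is a proper birational morphism from a smooth variety.

From now on $k=\overline{\FF}_2$. Fix an isomorphism of $\CC$ with an algebraic closure of the fraction field $K_0$ of the Witt vectors of $k$. For a finite extension $K\subset\CC$ of $K_0$, the ring of integers $\OO_K$ is a discrete valuation ring with residue field $k$.

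A quartic form $f$ over $k$ has a differential $df\in H^0(\PP^3_k,\Omega^1(4))$, because $4=0$ in $k$. Its zeros are the \emph{critical points} of $f$. In local computations, such as that of the Hessian, we dehomogenize $f$ by setting a coordinate equal to $1$. The $2$-form in the next proof is Koll\'ar's \cite{Kol}, and the case $m=1$ of the local calculation is the one treated in \cite{Kol,CTPcyc,Oka}.

\begin{proposition}\label{prop:chow}
Suppose that $F$ has coefficients in $\OO_K$, and that its reduction $f$ has finitely many critical points, with nonzero Hessian matrix at each. Then $X$ has no Chow decomposition of the diagonal.
\end{proposition}

\begin{proof}
The double cover $w^2=F$ of $\PP^3_{\OO_K}$ is flat and projective over $\OO_K$. Its fibers are geometrically integral, since neither $F$ nor $f$ is a square, and its generic fiber is resolved by blowing up the nodes. Let $Y=\{w^2=f\}$ be the special fiber; it is smooth except above the critical points. By (A) and (C), it suffices to find a projective resolution $Z\to Y$ which is universally $\CH_0$-trivial and has $H^0(Z,\Omega^2_Z)\ne0$.

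\smallskip
\emph{The form.}
Away from the critical points, the cokernel $Q$ of $df\colon\OO(-4)\to\Omega^1_{\PP^3}$ is a vector bundle of rank $2$. Its determinant is trivial, as $\det\Omega^1_{\PP^3}=\OO(-4)$. In local coordinates $x,y,z$, a generator of $\det Q$ is
\begin{equation}\label{eq:form}
 \frac{dy\wedge dz}{f_x}=\frac{dx\wedge dz}{f_y}=\frac{dx\wedge dy}{f_z}.
\end{equation}
Differentiating $w^2=f$ gives just the relation $df=0$, so the pullback of $Q$ embeds in $\Omega^1_Y$. A trivialization of $\det Q$ thus gives a nonzero $2$-form $\omega$ on the smooth locus of $Y$.

\smallskip
\emph{The singularities.}
At a critical point, the quadratic term of $f$ is $xy+cz^2$ in suitable coordinates, because the Hessian is nonzero. So $f=xy+x\varphi+y\psi+h(z)$, with $\varphi$ and $\psi$ of order at least $2$. Taking $x+\psi$ and $y+\varphi$ as new coordinates raises the order of these error terms, and in the limit we get formal coordinates with $f=xy+h(z)$. Write $h=a(z)^2+z\,b(z)^2$, where $b\ne0$ as the critical point is isolated. After replacing $w$ by $w+a(z)$ and multiplying $z$ by a unit, we have
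\begin{equation}\label{eq:local}
 w^2=xy+z^{2m+1},\qquad \omega=\mu\,\frac{dx\wedge dz}{x}=\mu\,\frac{dy\wedge dz}{y},
\end{equation}
for some $m\ge1$, with $\mu$ in the completed local ring. Indeed, the ratio $\mu$ of $\omega$ to \eqref{eq:form} is regular on the punctured spectrum of $k[[x,y,z]]$, and so lies in $k[[x,y,z]]$.

\smallskip
\emph{The resolution.}
Blow up a point of the form \eqref{eq:local} with $m\ge1$. We may compute after completion. The exceptional divisor is the quadric cone $\{w^2=xy\}\subset\PP^3_k$. The $x$-chart is given by substituting $(x,xy,xz,xw)$ for $(x,y,z,w)$, which yields
$$
 w^2=y+x^{2m-1}z^{2m+1},\qquad \omega=\mu\,dx\wedge dz .
$$
Here the threefold is smooth and $\omega$ is regular, and by symmetry the same is true in the $y$-chart. These two charts cover the cone except for its vertex, which is the origin of the $z$-chart. There the substitution $(zx,zy,z,zw)$ reproduces \eqref{eq:local} with $m-1$ in place of $m$. Finally, for $m=0$ the point \eqref{eq:local} is smooth and $\omega=\mu\,dx\wedge dy$ is regular.

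So finitely many blow-ups of points give a resolution $Z\to Y$ on which $\omega$ is regular. Each of them is universally $\CH_0$-trivial by (B), since every point of a quadric cone is joined to the vertex by a line defined over its residue field.
\end{proof}

\subsection{Explicit equations}\label{subsec:explicit}
Now let $F$ be the form \eqref{eq:F}, and $K=K_0(\lambda)$. By Propositions~\ref{prop:coh} and~\ref{prop:chow}, Theorem~\ref{thm:main} is reduced to three statements:
\begin{enumerate}[(1)]
\item the singular locus of $S$ consists of 10 nodes;
\item $S$ contains a line through no node, and has a projective symmetry of order $5$ fixing no node;
\item $F$ has coefficients in $\OO_K$, and its reduction has finitely many critical points, with nonzero Hessian at each.
\end{enumerate}
We write $m_i=x_i^3x_{i+1}$, with indices modulo $4$, and $F_i=\partial F/\partial x_i$. Let $T\subset\PP^3$ be the torus $x_0x_1x_2x_3\ne0$.

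\begin{proof}[Proof of \textup{(1)}]
We first show that $S$ is smooth outside $T$. The identities
\begin{align*}
 x_0F_0-x_2F_2&=3(m_0-m_2)-(m_1-m_3),\\
 x_1F_1-x_3F_3&=(m_0-m_2)+3(m_1-m_3)
\end{align*}
show that $m_0=m_2$ and $m_1=m_3$ at a singular point. If one coordinate vanishes there, then so do all the $m_i$, and hence $x_0=x_2=0$ or $x_1=x_3=0$. But $(F_0,F_2)=(x_3^3,x_1^3)$ on the first of these lines and $(F_1,F_3)=(x_0^3,x_2^3)$ on the second, so neither contains a singular point.

On $T$ we can separate the variables. Consider the two isogenies of three-dimensional tori
\begin{equation}\label{eq:isog}
 (t,\alpha,\beta)\mapsto(t\alpha:\beta:t/\alpha:1/\beta)\in T,
 \qquad
 (t,\alpha,\beta)\mapsto(t,u,v)=(t,\alpha^3\beta,\beta^3/\alpha).
\end{equation}
They are \'etale, of degrees $4$ and $10$. We have $(m_0,m_1,m_2,m_3)=(t^3u,\,tv,\,t^3/u,\,t/v)$, so $F=tG$ with
$$
 G=\lambda^3t^3+(u+u^{-1})\,t^2+6\lambda t+(v+v^{-1}).
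$$
The equations $G_u=G_v=0$ say that $u,v\in\{\pm1\}$. Fix such signs and put $r=\lambda t+\sqrt3\,u$. As $3\sqrt3\,\lambda^2=2$, we find
$$
 G=r^3-3r+2v=(r-v)^2(r+2v).
$$
So each of the four choices of signs gives exactly one singular point of $\{G=0\}$, with $t=(v-\sqrt3\,u)/\lambda\ne0$. The Hessian of $G$ there is $\operatorname{diag}(6\lambda^2v,\,2t^2u,\,2v)$, so this point is a node. Consequently $S$ has $4\cdot10/4=10$ singular points, all nodes.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
The line $x_0=x_2=0$ lies on $S$ and misses $T$. For a primitive fifth root of unity $\zeta$, the transformation $\sigma=\operatorname{diag}(\zeta,\zeta^2,\zeta^4,\zeta^3)$ preserves each monomial of $F$ and has no fixed point in $T$. We have just seen that all the nodes lie in $T$.
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
Since $\lambda^4=4/27$, the number $\lambda$ lies in the maximal ideal of $\OO_K$. So $F$ reduces to $f=m_0+m_1+m_2+m_3$, and $\partial f/\partial x_i=x_i^2x_{i+1}+x_{i-1}^3$. At a critical point, $x_i=0$ would force $x_{i-1}=0$, and then all coordinates would vanish. Hence the critical points lie in $T$, where they are defined by $m_0=m_1=m_2=m_3$. The maps \eqref{eq:isog} are still isogenies over $k$, and on $k$-points these equations become $t=u=v=1$. So there are finitely many critical points. At each of them, in the chart $x_3=1$, we have $\partial^2f/\partial x_0\partial x_1=x_0^2\ne0$.
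\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Like Ottem's example, ours is defined over $\QQ$. By rescaling the coordinates we can give the monomials $m_i$ any nonzero coefficients $c_i$. The coefficients $a$ and $b$ of $x_0x_1x_2x_3$ and $x_0^2x_2^2$ then satisfy $a^4=192\,c_0c_1c_2c_3$ and $9ab=8c_0c_2$. All four values of $a$ occur, because $\operatorname{diag}(\eta,\eta^{-3},\eta^9,\eta^{-27})$ with $\eta^{80}=1$ fixes the $m_i$ and multiplies $a$ by $\eta^{-20}$. So $S$ is projectively equivalent to
$$
 9x_0^3x_1+2x_1^3x_2+3x_2^3x_3+2x_3^3x_0+12x_0x_1x_2x_3+2x_0^2x_2^2=0 .
$$
\end{remark}

\section{Other consequences}

The proof also gives the following two complements. The first is a standard consequence of unirationality of degree $2$. The second is an observation of Voisin, recorded in \cite[Proposition~3.1]{Ott}; in our example all the cycles involved are explicit.

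\begin{proposition}
For the threefold $X$ of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}[(1)]
\item The difference between the generic point of $X$ and $p$ has order exactly $2$ in $\CH_0(X_{\CC(X)})$.
\item The correspondence
$$
 \Theta=\Delta_X-X\times p-p\times X-\sum_{i=0}^{10}(D_i\times C_i+C_i\times D_i)
$$
is a nonzero idempotent of $\CH^3(X\times X)$ whose integral cohomology class vanishes.
\end{enumerate}
\end{proposition}

\begin{proof}
If either class were zero, $X$ would have a Chow decomposition. The class in (1) is killed by $2=g_*g^*$, because the rational variety $V$ of Step 3 is universally $\CH_0$-trivial. In (2), the relations $D_i\cdot C_j=\delta_{ij}$ make the $24$ products mutually orthogonal idempotents, so $\Theta$ is idempotent. Its cohomology class is zero by \eqref{eq:Kunneth}.
\end{proof}

\end{document}
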